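# A short proof of the large deviation principle for chordal SLE in the uniform topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guskov proved that capacity-parametrized chordal SLE$_\kappa$ satisfies a large deviation principle as $\kappa\downarrow0$ for locally uniform convergence, with the Loewner energy as good rate function. We deduce this from Schilder's theorem and one elementary inequality for the Loewner equation, valid for every continuous driving function. The proof uses no stochastic calculus, no distortion estimates, and no earlier estimates for SLE or for finite-energy curves. It also gives the stronger chordal theorem of Abuzaid and Peltola, in which convergence is uniform on the whole time axis.

## 1. Introduction

### 1.1 The theorem

Let $\Omega$ be the space of continuous functions $W:[0,\infty)\to\mathbb R$ with $W_0=0$, with the topology of locally uniform convergence. Put $I(W)=\frac12\int_0^\infty\dot W_t^2\,dt$ if $W$ is locally absolutely continuous, and $I(W)=\infty$ otherwise. For $W\in\Omega$, the Loewner equation

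$$\partial_tg_t(z)=\frac{2}{g_t(z)-W_t},\qquad g_0(z)=z,$$

defines conformal maps $g_t$ from decreasing domains $H_t\subset\mathbb H$ onto the upper half-plane $\mathbb H$, with $\operatorname{hcap}(\mathbb H\setminus H_t)=2t$. We write $f_t=g_t^{-1}$.

Let $S$ be the set of simple curves $\gamma:[0,\infty)\to\overline{\mathbb H}$ with $\gamma(0)=0$, $\gamma(0,\infty)\subset\mathbb H$ and $\operatorname{hcap}\gamma[0,t]=2t$ for all $t$. Each $\gamma\in S$ has a unique *driver* $W\in\Omega$, for which $H_t=\mathbb H\setminus\gamma(0,t]$, and the driver determines the curve. See [L, §4.1] for this background.

The *Loewner energy* of $\gamma$ is $I_L(\gamma)=I(W)$. For $\kappa\le4$, the SLE$_\kappa$ curve $\gamma^\kappa$ is the curve with driver $\sqrt\kappa B$, where $B$ is standard Brownian motion.

**Theorem.** *Give $S$ either*

* *(a) the topology of uniform convergence on compact time intervals, or*
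* *(b) the finer topology of the metric $d(\gamma,\eta)=\sup_{t\ge0}|\varphi(\gamma(t))-\varphi(\eta(t))|$, where $\varphi(z)=\frac{z-i}{z+i}$.*

*Then $\{I_L\le c\}$ is compact for every $c<\infty$. For all closed $F\subset S$ and open $G\subset S$,*

$$\limsup_{\kappa\downarrow0}\kappa\log\mathbb P(\gamma^\kappa\in F)\le-\inf_FI_L,\qquad \liminf_{\kappa\downarrow0}\kappa\log\mathbb P(\gamma^\kappa\in G)\ge-\inf_GI_L .$$

It makes no difference whether the curves in $S$ are allowed to touch $\mathbb R$, or are required to tend to infinity; see the remark in Section 5.

### 1.2 Earlier proofs

Wang [W] identified the Loewner energy as a rate function for SLE. Peltola and Wang [PW] proved a large deviation principle in the Hausdorff metric.

Part (a) is the main theorem of Guskov [G]. His proof starts from a martingale moment bound for $f_t'$. It makes this bound uniform in time using a Whitney decomposition, distortion estimates and the Brownian modulus of continuity. The upper bound then uses a quantitative form of Tran's approximation theorem [T]. The lower bound uses Girsanov's theorem and the finite-energy estimates of Friz and Shekhar [FS]. A projective limit gives the passage to infinite time.

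Part (b) is due to Abuzaid and Peltola [AP], whose work also gives a second proof of (a). They upgrade a Hausdorff large deviation principle by proving exponential tightness, using derivative estimates for SLE and estimates for Bessel processes. They then take a projective limit and apply escape probability estimates. They also treat radial and multichordal SLE, which we do not. The later papers [AHP, CHW] obtain further variants from the single-curve results by change of measure.

### 1.3 What is new

The theorem is known, and the contribution is its proof. The new ingredient is Lemma 1. It bounds $|f_t'|$ near the tip by an explicit weighted integral $Q$ of squared oscillations of the driver. Three features of this bound replace the machinery above.

* It is deterministic, so it treats Brownian and finite-energy drivers together.
* The functional $Q$ is indexed by time intervals and is monotone in the interval. Bounds on a grid therefore extend to all times and scales without distortion estimates.
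* It also bounds the derivative of $1/\operatorname{Im}f_t$. One integration then shows that the curve is simple and tends to infinity.

These give the following statement, from which the theorem follows in a few lines.

**Proposition.** *There are closed sets $A_1\subset A_2\subset\cdots\subset\Omega$ such that:*

1. *$\{I\le n/8\}\subset A_n$.*
2. *$\mathbb P(\sqrt\kappa B\notin A_n)\le2e^{-n/(16\kappa)}$ for $0<\kappa\le1/128$.*
3. *Each $W\in A_n$ is the driver of a curve $\gamma^W\in S$ that tends to infinity. The map $W\mapsto\gamma^W$ is continuous on $A_n$ for both topologies on $S$.*

In particular, the existence and simplicity of finite-energy curves, and of SLE$_\kappa$ for small $\kappa$, are proved here rather than assumed. The constants are not optimized.

Several ideas are borrowed. Constructing the curve from a derivative bound for the backward flow is the method of Rohde and Schramm [RS]. Bounds like (4) below appear in [RTZ]. Friz and Shekhar [FS] proved pathwise derivative bounds, which for rough drivers involve a Föllmer integral. They deduced continuity of the Loewner map on sets of bounded energy, and suggested that concentration of measure might replace martingale methods. Section 5 is the usual exponential approximation argument; compare [DZ, §4.2].

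### 1.4 Standard facts used

Besides the background in §1.1 and the inequalities of Gronwall and Doob, we use four facts.

**Schilder's theorem** [DS, Theorem 1.3.27]. The sets $\{I\le c\}$ are compact in $\Omega$, and $\sqrt\kappa B$ satisfies the large deviation upper and lower bounds in $\Omega$ with rate function $I$. (The reference uses the stronger norm $\sup_t|W_t|/(1+t)$.)

**Hardy's inequality** [HLP, Theorem 327]. For $\psi\ge0$,
$$\int_0^\infty\Big(\frac1s\int_0^s\psi\Big)^2ds\le4\int_0^\infty\psi^2.$$

**Gaussian concentration.** Let $N$ be a continuous seminorm on $C[0,t]$. Suppose that $N(w)\le\sigma\|\dot w\|_{L^2[0,t]}$ for all absolutely continuous $w$ with $w_0=0$. Then
$$\mathbb P\big(N(B)>\mathbb EN(B)+v\big)\le e^{-v^2/(2\sigma^2)},\qquad v\ge0.$$
This is the inequality for Lipschitz functions of a Gaussian vector [BLM, Theorem 5.6], applied to polygonal approximations of $B$ and passed to the limit.

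**Identification of the trace** [RS, Theorem 4.1]. Let $W\in\Omega$. If $\gamma(t)=\lim_{y\downarrow0}f_t(W_t+iy)$ exists for all $t$ and is continuous in $t$, then $H_t$ is the unbounded component of $\mathbb H\setminus\gamma[0,t]$. This statement is deterministic, and we verify its hypotheses directly.

## 2. The derivative inequality

Write $\operatorname{osc}_JW=\max_JW-\min_JW$. For $0\le t<u$, define

$$Q_{t,u}(W)=\int_0^t\left(\frac{\operatorname{osc}_{[r,t]}W}{u-r}\right)^2dr .$$

Then $\sqrt{Q_{t,u}}$ is a continuous seminorm on $C[0,t]$. Increasing $t$ or decreasing $u$ can only increase the integral, so

$$Q_{t,u}\le Q_{t',u'}\qquad\text{whenever }[t',u']\subset[t,u].\tag{1}$$

**Lemma 1.** *Let $W\in\Omega$, $t\ge0$, $y>0$ and $z=W_t+iy$. For $0\le s\le t$, put $h_s=g_{t-s}\circ f_t$, so that $h_t=f_t$. Then $y^2\le(\operatorname{Im}h_s(z))^2\le y^2+4s$, and*

$$|h_s'(z)|\le\frac{(\operatorname{Im}h_s(z))^2}{y^2+4s}\,\exp\Big(\tfrac14Q_{t,\,t+y^2/4}(W)\Big).\tag{2}$$

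*Proof.* The Loewner equation gives

$$\partial_sh_s=-\frac2{h_s-W_{t-s}},\qquad h_0=\mathrm{id}.\tag{3}$$

Write $X+iY=h_s(z)-W_{t-s}$, $D=X^2+Y^2$ and $R=y^2+4s$. From (3) and its spatial derivative,

$$\partial_s\operatorname{Re}h_s(z)=-\frac{2X}D,\qquad\partial_sY=\frac{2Y}D,\qquad\partial_s\log|h_s'(z)|=\frac{2(X^2-Y^2)}{D^2}.$$

The second equation gives $0\le\partial_s(Y^2)\le4$, so $y^2\le Y^2\le R$.

The first equation says that $\operatorname{Re}h$, which starts at $W_t$, always moves towards the current value of the driver. Up to time $s$, it therefore cannot leave the interval $W([t-s,t])$. Hence

$$|X|\le\operatorname{osc}_{[t-s,t]}W.\tag{4}$$

Now let $\Phi_s=\log\big(|h_s'(z)|\,R/Y^2\big)$. Then $\Phi_0=0$ and

$$\partial_s\Phi=\frac{2(X^2-Y^2)}{D^2}+\frac4R-\frac4D .$$

If $X^2\le Y^2$, the first term is nonpositive. Since $D\le R+X^2$,

$$\partial_s\Phi\le\frac4R-\frac4{R+X^2}\le\frac{4X^2}{R^2}.$$

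If $X^2>Y^2$, the first term is at most $2/D$, and $D\le2X^2$. So

$$\partial_s\Phi\le\frac4R-\frac2D\le\frac4R-\frac1{X^2}\le\frac{4X^2}{R^2},$$

where the last step is $(2X/R-1/X)^2\ge0$.

Thus $\partial_s\Phi\le4X^2/R^2$ in both cases. With $r=t-s$ and $u=t+y^2/4$, we have $R=4(u-r)$. Integrating and using (4) gives $\Phi_s\le\frac14Q_{t,u}(W)$, which is (2). ∎

## 3. The sets $A_n$

**Lemma 2.** *For $0\le t<u$, $W\in\Omega$ and $x\ge0$,*

$$Q_{t,u}(W)\le8I(W),\qquad\mathbb P\big(Q_{t,u}(B)>x\big)\le\Big(\frac u{u-t}\Big)^2e^{-x/16}.$$

*Proof.* If $W$ is absolutely continuous on $[0,t]$, Hardy's inequality gives

$$Q_{t,u}(W)\le\int_0^t\Big(\frac1s\int_0^s|\dot W_{t-v}|\,dv\Big)^2ds\le4\int_0^t\dot W_r^2\,dr .$$

This proves the first bound. It also shows that Gaussian concentration applies to $N=\sqrt{Q_{t,u}}$ with $\sigma=2$.

Put $\ell=\log\frac u{u-t}$. By Doob's inequality,
$$\mathbb E(\operatorname{osc}_{[r,t]}B)^2\le4\,\mathbb E\max_{v\in[r,t]}(B_v-B_r)^2\le16(t-r).$$
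Therefore
$$(\mathbb EN(B))^2\le\mathbb EQ_{t,u}(B)\le16\int_0^t\frac{dr}{u-r}=16\ell.$$
It follows that $(\mathbb EN(B)+v)^2\le32\ell+2v^2$, and so

$$\mathbb P\big(Q_{t,u}(B)>32\ell+2v^2\big)\le e^{-v^2/8},\qquad v\ge0.$$

This is the second bound when $x\ge32\ell$. For smaller $x$, that bound exceeds $1$. ∎

Define the increasing sequence of closed sets

$$A_n=\Big\{W\in\Omega:\ Q_{(j-1)/m,\;j/m}(W)\le n+\tfrac12\log(jm)\ \text{ for all integers }j,m\ge1\Big\}.$$

**Proof of parts 1 and 2 of the Proposition.** Part 1 follows from the first bound in Lemma 2. For part 2, note that $Q_{t,u}(\sqrt\kappa B)=\kappa Q_{t,u}(B)$. For $\kappa\le1/128$, the second bound and a union bound give

$$\mathbb P(\sqrt\kappa B\notin A_n)\le e^{-n/(16\kappa)}\sum_{j,m\ge1}j^2(jm)^{-1/(32\kappa)}\le e^{-n/(16\kappa)}\sum_{j,m\ge1}j^{-2}m^{-4}\le2e^{-n/(16\kappa)}.\qquad∎$$

## 4. The curves driven by $A_n$

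We now prove part 3 of the Proposition. Fix $n$ and put

$$M_t=2e^{n/4}(1+t)^{1/8},\qquad\rho(y)=\max(1,y^{-1/2}).$$

We first claim that

$$\exp\Big(\tfrac14Q_{t,\,t+y^2/4}(W)\Big)\le M_t\,\rho(y)\qquad\text{for all }W\in A_n,\ t\ge0,\ y>0.\tag{5}$$

By (1), it suffices to treat $y\le1$. Let $m=\lceil8/y^2\rceil\le9/y^2$. The interval $[t,t+y^2/4]$ has length at least $2/m$. It therefore contains some $[(j-1)/m,j/m]$ with $1\le j\le m(1+t)$. By (1) and the definition of $A_n$, the left side of (5) is at most
$$e^{n/4}(jm)^{1/8}\le\sqrt3\,e^{n/4}(1+t)^{1/8}y^{-1/2}.$$
This proves (5).

For $W\in A_n$ and $0\le s\le t$, write $\zeta(y)=h_s(W_t+iy)$, with $h_s$ as in Lemma 1. That lemma and (5) give

$$|\zeta'(y)|\le M_t\,\rho(y),\qquad\left|\frac d{dy}\,\frac1{\operatorname{Im}\zeta(y)}\right|\le\frac{|\zeta'(y)|}{(\operatorname{Im}\zeta(y))^2}\le\frac{M_t\,\rho(y)}{y^2+4s}.\tag{6}$$

It remains to integrate these two bounds.

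**Existence and continuity.** By the first bound in (6), the limit $\zeta(0+)$ exists. Taking $s=t$, we may define $\gamma^W(t)=\lim_{y\downarrow0}f_t(W_t+iy)$. Then $\gamma^W(0)=0$ and

$$|\gamma^W(t)-f_t(W_t+iy)|\le2M_t\sqrt y,\qquad0<y\le1.\tag{7}$$

For fixed $y>0$, the map $(W,t)\mapsto f_t(W_t+iy)$ is continuous. This is Gronwall's inequality applied to (3): the solution stays in $\{\operatorname{Im}h\ge y\}$, and $-2/(h-w)$ is bounded and Lipschitz in $(h,w)$ on $\{\operatorname{Im}h\ge y\}\times\mathbb R$.

By (7), the map $(W,t)\mapsto\gamma^W(t)$ is a uniform limit of continuous maps on each $A_n\times[0,T]$, so it is continuous there. Thus each $\gamma^W$ is a continuous curve, and $W\mapsto\gamma^W$ is continuous on $A_n$ for locally uniform convergence. By the identification of the trace, $H_t$ is the unbounded component of $\mathbb H\setminus\gamma^W[0,t]$.

**Simplicity.** Let $0<s\le t$. Since $\operatorname{Im}\zeta(y)\ge y$, we have $1/\operatorname{Im}\zeta(y)\to0$ as $y\to\infty$. Integrating the second bound in (6) gives, for every $y>0$,

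$$\frac1{\operatorname{Im}\zeta(y)}\le M_t\left(\int_0^1\frac{dv}{4s\sqrt v}+\int_1^\infty\frac{dv}{v^2+4s}\right)\le M_t\Big(\frac1s+\frac1{\sqrt s}\Big).\tag{8}$$

Hence $\zeta(0+)\in\mathbb H$. Since $f_t=f_{t-s}\circ h_s$,

$$\gamma^W(t)=f_{t-s}(\zeta(0+))\in H_{t-s}\subset\mathbb H\setminus\gamma^W[0,t-s].$$

This holds for all $0<s\le t$, so $\gamma^W$ is injective and $\gamma^W(0,\infty)\subset\mathbb H$. The arc $\gamma^W(0,t]$ then does not disconnect $\mathbb H$, so $H_t=\mathbb H\setminus\gamma^W(0,t]$. Therefore $\gamma^W\in S$, and its driver is $W$.

**Behaviour at infinity.** This step is needed only for topology (b). Taking $s=t\ge1$ in (8) gives

$$\operatorname{Im}\gamma^W(t)\ge\frac{\sqrt t}{2M_t}.$$

The right side tends to infinity and does not depend on $W\in A_n$. So $\varphi(\gamma^W(t))\to1$ as $t\to\infty$, uniformly on $A_n$. Since $\varphi$ is Lipschitz on $\overline{\mathbb H}$, continuity of $W\mapsto\gamma^W$ for locally uniform convergence implies continuity for $d$. This completes the proof of the Proposition. ∎

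## 5. Proof of the Theorem

The argument is the same for both topologies. On $A=\bigcup_nA_n$, define $\mathcal L(W)=\gamma^W$. This map is continuous on each closed set $A_n$, hence Borel, and $I_L\circ\mathcal L=I$ on $A$. Let $\kappa\le1/128$. By part 2 of the Proposition, almost surely $\sqrt\kappa B\in A$ and $\gamma^\kappa=\mathcal L(\sqrt\kappa B)$.

**Compact level sets.** For $n\ge8c$, the compact set $\{I\le c\}$ lies in $A_n$. Its continuous image under $\mathcal L$ is $\{I_L\le c\}$, which is therefore compact.

**Upper bound.** Let $F\subset S$ be closed. The set $C=A_n\cap\mathcal L^{-1}(F)$ is closed in $\Omega$, and $\inf_CI\ge\inf_FI_L$. Moreover,

$$\mathbb P(\gamma^\kappa\in F)\le\mathbb P(\sqrt\kappa B\in C)+2e^{-n/(16\kappa)}.$$

By Schilder's theorem,
$$\limsup_{\kappa\downarrow0}\kappa\log\mathbb P(\gamma^\kappa\in F)\le-\min\Big(\inf_FI_L,\ \frac n{16}\Big).$$
Now let $n\to\infty$.

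**Lower bound.** Let $G\subset S$ be open. We may assume $\inf_GI_L<\infty$. Take any $\eta\in G$ of finite energy, let $W$ be its driver, and choose $n>16I(W)$. Then $W\in A_n$ and $\mathcal L(W)=\eta$. By continuity, $W$ has an open neighbourhood $U\subset\Omega$ with $\mathcal L(U\cap A_n)\subset G$. Hence

$$\mathbb P(\gamma^\kappa\in G)\ge\mathbb P(\sqrt\kappa B\in U)-2e^{-n/(16\kappa)}.$$

By Schilder's theorem, the first term on the right is at least $e^{-(I(W)+o(1))/\kappa}$. Since $n/16>I(W)$, the second term is negligible in comparison. Thus
$$\liminf_{\kappa\downarrow0}\kappa\log\mathbb P(\gamma^\kappa\in G)\ge-I_L(\eta).$$
Taking the supremum over $\eta$ finishes the proof. ∎

**Remark (conventions for $S$).** The only properties of $S$ used in this section are that it contains $\mathcal L(A)$ and that each of its finite-energy curves equals $\mathcal L(W)$ for its driver $W$. So the proof applies unchanged to the subspace of curves tending to infinity, which is the space used in [AP].

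It also applies if simple curves may touch $\mathbb R$, as the wording in [G] permits. In that setting, $\gamma$ has driver $W$ if $H_t$ is the unbounded component of $\mathbb H\setminus\gamma[0,t]$ for all $t$. If $W\in A$, then $\mathbb H\setminus H_t=\gamma^W(0,t]$ has empty interior, so there are no other components. Hence $\gamma[0,t]\cap\mathbb H=\gamma^W(0,t]$ for all $t$. For $t>0$, the point $\gamma^W(t)$ then lies in $\gamma[0,t]$ but in no $\gamma[0,s]$ with $s<t$. So $\gamma=\gamma^W$.
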